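\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\good}{\mathcal{G}}
\newcommand{\mat}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{Sparse equidistribution of horocycles by a packing argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Venkatesh's theorem that every horocycle on a
compact quotient of $\SL_2(\R)$ is equidistributed when sampled at the times
$j^{1+\gamma}$, for small $\gamma$. The proof packs disjoint boxes around the
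sample points. It uses no spectral gap, no Fourier expansion and no prior
equidistribution theorem. It gives the range $0\le\gamma<1/7$ for every
cocompact lattice, which contains Venkatesh's range and the range $\gamma<1/13$
of Flaminio, Forni and Tanis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

\subsection{General introduction.}
Let $\Gamma$ be a cocompact lattice in $G=\SL_2(\R)$, and let $x\mapsto xn(t)$
be the horocycle flow on $X=\Gamma\backslash G$. A conjecture of Shah
\cite{Shah} predicts that the sequence $x_0n(j^{1+\gamma})$, $j=1,2,\dots$, is
equidistributed in $X$ for every $x_0\in X$ and every $\gamma>0$. Venkatesh
\cite[Thm.~3.1]{V} proved equidistribution for
\begin{equation}\label{eq:range}
0\le\gamma<\frac{(1-2\alpha)^2}{16(3-2\alpha)},
\qquad \alpha=\sqrt{\max(1/4-\lambda_1,0)},
\end{equation}
where $\lambda_1$ is the first nonzero Laplace eigenvalue of
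$\Gamma\backslash\mathbb{H}$. The paper \cite{V} has several independent
results. We treat this one, which is its first theorem and the origin of its
method; its subconvexity bounds are not considered here.

Our aim is a proof that needs as little as possible. In Thm.~\ref{thm:main} we
obtain equidistribution for every $\Gamma$, every $x_0$ and every
$0\le\gamma<1/7$. The upper limit in \eqref{eq:range} is at most $1/48$, so
this contains Venkatesh's theorem in full. Beyond calculus and basic facts on
Haar measure, the proof quotes only the area of a hyperbolic disc and
von Neumann's mean ergodic theorem.

\subsection{Discussion of method: averaging, packing, and coboundaries.}
\label{sec:method}
For $j$ near $J$, consecutive times $j^{1+\gamma}$ differ by about
$K\asymp J^\gamma$. Consider a block of $M$ consecutive sample points $x_j$.
The mean of a function $f$ over the block hardly changes if $f$ is replaced by
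its average $F$ over $H$ steps of length $K$, provided that $H$ is much smaller
than $M$. Put $L=KH$. There are three observations.

\begin{enumerate}
\item The function $F$ is almost constant on a box of dimensions
$1\times L^{-1}\times L^{-2}$ around each $x_j$. If these boxes are disjoint,
the mean of $|F(x_j)|^2$ is at most about $L^3M^{-1}\|F\|_2^2$.

\item Most of the boxes are disjoint as long as $M$ is a small multiple of
$L^3/K$. Each overlap produces an element of a conjugate of $\Gamma$, and a
volume bound for the number of such elements suffices. So the mean of
$|F(x_j)|^2$ is at most about $K\|F\|_2^2$.

\item If $f$ is a coboundary, then $\|F\|_2^2\ll 1/H$. Taking $H$ to be a large
multiple of $K$ makes the mean of $f$ over the block small.
\end{enumerate}

The same estimate with $K=1$ shows that every function of integral zero is
uniformly close to a coboundary, so nothing more is needed. The blocks have
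length $M\asymp K^5$. Across a block the spacing drifts by about $MK/J$, and
this should be small compared with $1/H$. That is the condition $K^7=o(J)$.

\subsection{Connection to earlier work.}
The proof in \cite{V} has four stages. A bound for matrix coefficients in terms
of $\lambda_1$ is obtained from representation theory. From it one derives a
rate of equidistribution for long horocycles. The two together bound horocycle
integrals twisted by a character. Finally, a Fourier expansion converts these
integrals into sums along progressions. All four stages are absent here, and so
are the Sobolev norms which carry the estimates from one to the next.

Tanis and Vishe \cite{TV} refined that proof, using the Kirillov model and
invariant distributions, and reached $\gamma<1/26$ for all $\Gamma$. Flaminio,
Forni and Tanis \cite[Thm.~1.3]{FFT} reached $\gamma<1/13$ by solving
cohomological equations in each irreducible representation. We know of no
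larger range proved in the literature. Auer \cite{Auer} treats abstract systems
with polynomial rates of weak mixing and of equidistribution. For noncompact
quotients, Kanigowski and Radziwi\l\l\ \cite{KR} prove density along the times
$j^{2-\delta}$ by means of closed horocycles.

Several of our ingredients are borrowed. Replacing $f$ by a short average,
applying Cauchy--Schwarz, and comparing $j^{1+\gamma}$ with a progression all
come from \cite{V}; the first two are van der Corput's device. The work closest
to observations (1) and (2) is \cite{FFT}, where a horocycle is thickened to a
rescaled tube and its close returns are controlled through an ``average
width.'' Lem.~\ref{lem:pack} is a discrete and elementary counterpart of that
estimate. Katz \cite{Katz} combines an $L^2$ bound with polynomial divergence
and packing to bound the dimension of the set of exceptional starting points.
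Bounding a sum over separated points by an integral is familiar from the large
sieve \cite{Gallagher}. That commutation with the geodesic flow makes
correlations of coboundaries decay is also known: see Forni--Ulcigrai \cite{FU}
and Richard--Tiedra de Aldecoa \cite[Sec.~3.7]{RT}.

Our contribution is to pack boxes around the sample points themselves, and to
use the resulting inequality twice. The first choice removes the twisted
integrals, and the second removes the spectral gap.

\subsection{Structure of paper.}
Sec.~\ref{sec:notn} fixes notation. Sec.~\ref{sec:main} states the theorem and
deduces it from two lemmas, which are proved in Sec.~\ref{sec:returns} and
Sec.~\ref{sec:meansquare}.

\section{Notation.}\label{sec:notn}

\subsection{General notation.}
Put
$$n(t)=\mat{1}{t}{0}{1},\qquad \bar n(t)=\mat{1}{0}{t}{1},\qquad
a(y)=\mat{y^{1/2}}{0}{0}{y^{-1/2}}.$$
The map $g\mapsto a(y)ga(y)^{-1}$ multiplies the upper right entry of $g$ by
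$y$ and divides the lower left entry by $y$. We will make repeated use of the
identity
\begin{equation}\label{eq:identity}
n(u)\mat{p}{q}{r}{s}n(-v)=\mat{p+ur}{q+us-vp-uvr}{r}{s-vr}.
\end{equation}

The Haar measure on $G$ is normalized so that $X$ has volume $1$. We write
$(g\cdot f)(x)=f(xg)$; this action is unitary on $L^2(X)$. A \emph{coboundary}
is a function $\varphi-n(1)\cdot\varphi$ with $\varphi\in C^\infty(X)$. For
real $K\ge1$ and an integer $H\ge1$ we set
$$f_{K,H}=\frac1H\sum_{h=1}^{H}n(Kh)\cdot f .$$
Constants implied by $\ll$ and $O$ may depend on $\Gamma$. Any other dependence
is shown by a subscript.

\subsection{Boxes.}
For a matrix $g$, let $|g|$ be the largest absolute value of an entry. For
$0<\delta\le1$ put $U(\delta)=\{g\in G:|g-1|<\delta\}$. Then
$U(\delta)^{-1}=U(\delta)$, and $U(\delta)U(\delta)\subset U(3\delta)$ if
$\delta\le1/3$. Since $G$ has dimension $3$, we have
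$\vol\,U(\delta)\gg\delta^3$.

As $\Gamma$ is discrete and $X$ is compact, we can fix $0<\eta\le1$ such that
\begin{equation}\label{eq:eta}
\text{no element of $U(\eta)$ other than $1$ fixes a point of $X$.}
\end{equation}
Compactness also gives $|f(xg)-f(x)|\ll_f|g-1|$ for $f\in C^\infty(X)$.

For $L\ge1$ and $0<\eps\le1$ define the box
$B(\eps,L)=a(L)U(\eps/L)a(L)^{-1}$. Explicitly,
$$B(\eps,L)=\left\{\mat{p}{q}{r}{s}\in G:\ |p-1|,|s-1|<\frac{\eps}{L},\quad
|q|<\eps,\quad |r|<\frac{\eps}{L^2}\right\}.$$
Conjugation preserves Haar measure, so for $\eps\le1/3$ we have
\begin{equation}\label{eq:box}
\vol\,B(\eps,L)\gg(\eps/L)^3,\qquad B(\eps,L)B(\eps,L)^{-1}\subset B(3\eps,L).
\end{equation}
If $g\in B(\eps,L)$ and $0\le t\le L$, then \eqref{eq:identity} with $u=v=-t$
gives $|n(-t)gn(t)-1|\le4\eps$. Hence, for $f\in C^\infty(X)$ and $x\in X$,
\begin{equation}\label{eq:stable}
f(xgn(t))=f(xn(t))+O_f(\eps)\qquad(g\in B(\eps,L),\ 0\le t\le L).
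\end{equation}

\section{Sparse subsets of horocycles.}\label{sec:main}

\subsection{The theorem and its two inputs.}

\begin{thm}\label{thm:main}
Let $\Gamma\subset\SL_2(\R)$ be a cocompact lattice and let $0\le\gamma<1/7$.
For every $x_0\in X$ and every $f\in C(X)$,
\begin{equation}\label{eq:main}
\lim_{N\to\infty}\frac1N\sum_{j=1}^{N}f(x_0n(j^{1+\gamma}))=\int_Xf .
\end{equation}
\end{thm}

The first input is geometric; it is proved in Sec.~\ref{sec:returns}.

\begin{lem}\label{lem:pack}
Let $1\le K\le L$ and $0<\eps\le\eta/30$. Let $x\in X$, let $t_1,\dots,t_M$
satisfy $K\le t_{j+1}-t_j\le2K$, and put $x_j=xn(t_j)$. There is a set
$\good\subset\{1,\dots,M\}$, omitting $O(KM^2/L^3)$ indices, such that the map
$(j,g)\mapsto x_jg$ is injective on $\good\times B(\eps,L)$.
\end{lem}

The second concerns $L^2$ norms only; it is proved in
Sec.~\ref{sec:meansquare}.

\begin{lem}\label{lem:ltwo}
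Let $f\in C^\infty(X)$.
\begin{enumerate}
\item If $\int_Xf=0$, then $\|f_{1,H}\|_2\to0$ as $H\to\infty$.
\item If $f$ is a coboundary, then $\|f_{K,H}\|_2^2\ll_f1/H$ for all
$K,H\ge1$.
\end{enumerate}
\end{lem}

\subsection{The mean over a block.}

\begin{prop}\label{prop:block}
Let $0<\eps\le\eta/30$ and $K\ge1$, let $H\ge\eps^{-2}$ be an integer, and put
$M=\lceil\eps^2K^2H^3\rceil$. Suppose that
\begin{equation}\label{eq:gaps}
K\le t_{j+1}-t_j\le K+\eps/H\qquad(1\le j<M).
\end{equation}
Then for all $f\in C^\infty(X)$ and $x\in X$,
\begin{equation}\label{eq:block}
\Bigl|\frac1M\sum_{j=1}^{M}f(xn(t_j))\Bigr|
\ll_f\eps+\eps^{-5/2}K^{1/2}\|f_{K,H}\|_2 .
\end{equation}
\end{prop}

\begin{proof}
Continue the sequence $t_j$ beyond $j=M$ with gaps equal to $K$. Write
$x_j=xn(t_j)$, $F=f_{K,H}$, $L=KH$ and $B=B(\eps,L)$.

For $1\le h\le H$ we have $|t_{j+h}-t_j-Kh|\le\eps$, and so
$F(x_j)=\frac1H\sum_{h=1}^Hf(x_{j+h})+O_f(\eps)$. Shifting the index by $h$
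changes $\sum_{j\le M}f(x_j)$ by $O_f(H)$, and $H/M\le\eps^{-2}H^{-2}\le\eps$.
Therefore
\begin{equation}\label{eq:shift}
\frac1M\sum_{j=1}^Mf(x_j)=\frac1M\sum_{j=1}^MF(x_j)+O_f(\eps).
\end{equation}

By \eqref{eq:stable}, we have $|F(x_j)|^2\ll_f\eps^2+|F(x_jg)|^2$ for every
$g\in B$. Average this over $g\in B$, and sum over the set $\good$ of
Lem.~\ref{lem:pack}. Injectivity and \eqref{eq:box} give
$$\sum_{j\in\good}|F(x_j)|^2
\ll_f\eps^2M+\frac1{\vol\,B}\sum_{j\in\good}\int_B|F(x_jg)|^2\,dg
\ll\eps^2M+\frac{L^3}{\eps^3}\|F\|_2^2 .$$
Our choice of $M$ means that $\eps^2L^3/K\le M\le2\eps^2L^3/K$. So only
$O(\eps^2M)$ indices lie outside $\good$, and at each of them
$|F(x_j)|\le\|f\|_\infty$. Also $L^3/\eps^3\le\eps^{-5}KM$. Thus
$$\frac1M\sum_{j=1}^M|F(x_j)|^2\ll_f\eps^2+\eps^{-5}K\|F\|_2^2 .$$
Now apply Cauchy--Schwarz to the right-hand side of \eqref{eq:shift}.
\end{proof}

\subsection{Proof of Thm.~\ref{thm:main}.}
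We apply Prop.~\ref{prop:block} twice. In both cases $0<\eps\le\eta/30$ is
arbitrary.

\emph{Reduction to coboundaries.}
Let $f\in C^\infty(X)$ have integral $0$. By Lem.~\ref{lem:ltwo}(1) there is
$H\ge\eps^{-2}$ with $\|f_{1,H}\|_2\le\eps^{7/2}$. The Proposition, with $K=1$
and $t_j=j$, gives $\|f_{1,M}\|_\infty\ll_f\eps$. On the other hand,
$$f-f_{1,M}=\varphi-n(1)\cdot\varphi,\qquad
\varphi=\frac1M\sum_{j=1}^{M}\sum_{i=0}^{j-1}n(i)\cdot f .$$
So $f$ is a uniform limit of coboundaries. The functions satisfying
\eqref{eq:main} form a closed subspace of $C(X)$ containing the constants, and
$C^\infty(X)$ is dense in $C(X)$. It therefore suffices to prove
\eqref{eq:main} for coboundaries.

\emph{The case of a coboundary.}
Let $f$ be a coboundary, so that $\int_Xf=0$. Put
$K_j=(j+1)^{1+\gamma}-j^{1+\gamma}$. By the mean value theorem,
$$1\le K_j\ll j^{\gamma},\qquad 0\le K_{j+1}-K_j\le j^{\gamma-1}.$$
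Given $J\ge1$, take
$$K=K_J,\qquad H=\lceil\eps^{-7}K\rceil\ll_\eps J^{\gamma},\qquad
M=M_J=\lceil\eps^2K^2H^3\rceil\ll_\eps J^{5\gamma}.$$
For $J\le j<J+M$ we have
$$0\le H(K_j-K)\le HMJ^{\gamma-1}\ll_\eps J^{7\gamma-1}.$$
Since $\gamma<1/7$, there is an integer $J_0$ such that, for all $J\ge J_0$,
the times $j^{1+\gamma}$ with $J\le j<J+M$ satisfy \eqref{eq:gaps}. By
Lem.~\ref{lem:ltwo}(2) we have $K\|f_{K,H}\|_2^2\ll_fK/H\le\eps^7$. The
Proposition now gives
\begin{equation}\label{eq:oneblock}
\Bigl|\sum_{J\le j<J+M_J}f(x_0n(j^{1+\gamma}))\Bigr|\ll_f\eps M_J
\qquad(J\ge J_0).
\end{equation}

Cut the integers $j\ge J_0$ into consecutive blocks $[J_i,J_{i+1})$, where
$J_{i+1}=J_i+M_{J_i}$. The blocks contained in $[1,N]$ cover all of its
integers except at most $J_0+O_\eps(N^{5\gamma})=o(N)$. Summing
\eqref{eq:oneblock} over these blocks, we find
$$\limsup_{N\to\infty}\Bigl|\frac1N\sum_{j=1}^Nf(x_0n(j^{1+\gamma}))\Bigr|
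\ll_f\eps .$$
Letting $\eps\to0$ completes the proof. \qed

\begin{rem}
No choice above depends on $x_0$, so the convergence in \eqref{eq:main} is
uniform in $x_0$. The first step reproves the unique ergodicity of $n(1)$, and
with it Furstenberg's theorem \cite{Furstenberg} for the flow. That step is
qualitative, so we obtain no rate of convergence for general $f$. None is
asserted in \cite[Thm.~3.1]{V}, although the methods of \cite{V,TV,FFT} can
supply one for smooth $f$.
\end{rem}

\section{Background on close returns.}\label{sec:returns}

\subsection{Counting lattice elements.}
Let $\Lambda\subset G$ be the stabilizer of a point of $X$. Then, uniformly in
that point,
\begin{equation}\label{eq:count}
\#\{\lambda\in\Lambda:|\lambda|\le Q\}\ll Q^2\qquad(Q>0).
\end{equation}
Indeed, the corresponding sets $\lambda U(\eta/3)$ are disjoint by
\eqref{eq:eta}, and they lie in $\{g\in G:|g|\le2Q\}$. The last set has volume
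$O(Q^2)$. To see this, recall that the squares of the entries of $g$ sum to
$2\cosh d(i,gi)$, where $d$ is hyperbolic distance, and that a hyperbolic disc
of radius $R$ has area $2\pi(\cosh R-1)$.

\subsection{Proof of Lem.~\ref{lem:pack}.}
Put $\rho=\eta/10$. Call an index $j$ \emph{exceptional} if
\begin{equation}\label{eq:return}
x_jg=x_k\quad\text{for some $k\le M$ and $g\in B(\rho,L)$ with
$(k,g)\ne(j,1)$,}
\end{equation}
and let $\good$ consist of the other indices. If $x_jg=x_kg'$ with $j\in\good$
and $g,g'\in B(\eps,L)$, then $gg'^{-1}\in B(\rho,L)$ by \eqref{eq:box}, so
$k=j$ and $g=g'$. This is the asserted injectivity. It remains to count the
exceptional indices.

\emph{A return gives a lattice element.}
Replacing $x$ by $x_1$, we may assume that $t_1=0$. Put $T=2KM/\rho$ and
$u_j=t_j/T$, so that $0\le u_j\le\rho$. Let $\Lambda$ be the stabilizer of
$xa(T)$. A relation \eqref{eq:return} shows that $\Lambda$ contains
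$$\lambda=a(T)^{-1}n(t_j)\,g\,n(-t_k)a(T)=n(u_j)\mat{p}{q}{r}{s}n(-u_k),$$
where the middle matrix on the right is $a(T)^{-1}ga(T)$. Its entries satisfy
\begin{equation}\label{eq:entries}
|p-1|,|s-1|<\rho/L,\qquad |q|<\rho,\qquad |r|<T/L^2 .
\end{equation}
We have $\lambda\neq1$. Otherwise $g=n(t_k-t_j)$, so $|t_k-t_j|<\rho<K$, which
forces $k=j$ and $g=1$. By \eqref{eq:identity}, the lower left entry of
$\lambda$ is $r$, and \eqref{eq:eta} and \eqref{eq:entries} give
$$\eta\le|\lambda-1|\le|r|+5\rho=|r|+\eta/2 .$$
It follows that $|r|\ge\eta/2$, and hence that $|\lambda|\le|r|+2\ll|r|$.

\emph{A lattice element accounts for few returns.}
The upper left entry of $\lambda$ is $\lambda_{11}=p+u_jr$, so
$$|\lambda_{11}-1-rt_j/T|<1/L .$$
Thus $\lambda$ confines $t_j$ to an interval of length $2T/(L|r|)$. By
\eqref{eq:entries} this length exceeds $2L$, and therefore exceeds $K$. Since
the $t_j$ are $K$-separated, a given $\lambda$ arises from $O(T/(KL|r|))$
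indices $j$.

Finally, sort the elements $\lambda$ that arise into classes $Q/2<|r|\le Q$,
where $Q=2^{-i}T/L^2$ and $i\ge0$. Because $|\lambda|\ll|r|$, the bound
\eqref{eq:count} shows that each class has $O(Q^2)$ members. The number of
exceptional indices is therefore
$$\ll\sum_QQ^2\cdot\frac{T}{KLQ}\ll\frac{T^2}{KL^3}\ll\frac{KM^2}{L^3},$$
as required. \qed

\section{Background on mean squares.}\label{sec:meansquare}

\subsection{Proof of Lem.~\ref{lem:ltwo}(1).}
Von Neumann's theorem says that, for a unitary operator $S$ on a Hilbert space,
the averages $\frac1H\sum_{h=1}^HS^hf$ converge in norm to the orthogonal
projection of $f$ on the $S$-fixed vectors. So it suffices to show that any
$w\in L^2(X)$ fixed by $n(1)$ is constant. This is the classical Mautner
phenomenon (see \cite{Moore}), and we recall the argument.

The function $g\mapsto\|g\cdot w-w\|_2$ is continuous, and it is unchanged when
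$g$ is multiplied on either side by an element fixing $w$. Let $m\to\infty$
through even integers. Then $\bar n(1/m)\to1$, while \eqref{eq:identity} gives
$$n(m)\,\bar n(1/m)\,n(-m/2)=\mat{2}{0}{1/m}{1/2}\longrightarrow a(4).$$
So $a(4)$ fixes $w$. Both $a(4)^{-m}n(t)a(4)^m$ and $a(4)^m\bar n(t)a(4)^{-m}$
tend to $1$, so every $n(t)$ and every $\bar n(t)$ fixes $w$. These elements
generate $G$, and hence $w$ is constant. \qed

\subsection{Proof of Lem.~\ref{lem:ltwo}(2).}
Write $f=\varphi-n(1)\cdot\varphi$ and
$c(t)=\langle n(t)\cdot\varphi,\varphi\rangle$. For $t>0$ we have
$n(t)=a(t)n(1)a(t)^{-1}$, and so
$$c(t)=\langle n(1)a(1/t)\cdot\varphi,\ a(1/t)\cdot\varphi\rangle .$$
Let $D\varphi=\frac{d}{d\tau}a(e^\tau)\cdot\varphi\,|_{\tau=0}$. The operator
$t\frac{d}{dt}$ sends $a(1/t)\cdot\varphi$ to $-a(1/t)\cdot D\varphi$, whose
$L^2$ norm does not depend on $t$. Applying it once and then twice, we get
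$$|tc'(t)|\le2\|\varphi\|_2\|D\varphi\|_2,\qquad
|t^2c''(t)+tc'(t)|\le2\|\varphi\|_2\|D^2\varphi\|_2+2\|D\varphi\|_2^2 .$$
Hence $|c''(t)|\ll_\varphi t^{-2}$, and for $t\ge2$
$$|\langle n(t)\cdot f,f\rangle|=|2c(t)-c(t+1)-c(t-1)|\ll_ft^{-2}.$$
The left-hand side is even in $t$ and at most $\|f\|_2^2$, so it is
$O_f((1+|t|)^{-2})$ for all real $t$. Expanding the square and using $K\ge1$,
we conclude that
$$\|f_{K,H}\|_2^2\le\frac1H\sum_{h\in\Z}|\langle n(Kh)\cdot f,f\rangle|
\ll_f\frac1H ,$$
as required. \qed

\begin{thebibliography}{99}

\bibitem{Auer} M.~Auer, \emph{Weak mixing and sparse equidistribution},
arXiv:2408.15238.

\bibitem{FFT} L.~Flaminio, G.~Forni and J.~Tanis, \emph{Effective
equidistribution of twisted horocycle flows and horocycle maps}, Geom. Funct.
Anal. \textbf{26} (2016), 1359--1448; arXiv:1507.05147.

\bibitem{FU} G.~Forni and C.~Ulcigrai, \emph{Time-changes of horocycle flows},
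J. Mod. Dyn. \textbf{6} (2012), 251--273; arXiv:1202.4986.

\bibitem{Furstenberg} H.~Furstenberg, \emph{The unique ergodicity of the
horocycle flow}, in: Recent advances in topological dynamics, Lecture Notes in
Math. \textbf{318}, Springer, 1973, 95--115.

\bibitem{Gallagher} P.~X.~Gallagher, \emph{The large sieve}, Mathematika
\textbf{14} (1967), 14--20.

\bibitem{KR} A.~Kanigowski and M.~Radziwi\l\l, \emph{Density of orbits of
horocycle flows at sub-quadratic polynomial times}, arXiv:2510.21964.

\bibitem{Katz} A.~Katz, \emph{On mixing and sparse ergodic theorems}, J. Mod.
Dyn. \textbf{17} (2021), 1--32; arXiv:1612.01146.

\bibitem{Moore} C.~C.~Moore, \emph{Ergodicity of flows on homogeneous spaces},
Amer. J. Math. \textbf{88} (1966), 154--178.

\bibitem{RT} S.~Richard and R.~Tiedra de Aldecoa, \emph{Decay estimates for
unitary representations with applications to continuous- and discrete-time
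models}, arXiv:2109.00108.

\bibitem{Shah} N.~A.~Shah, \emph{Limit distributions of polynomial trajectories
on homogeneous spaces}, Duke Math. J. \textbf{75} (1994), 711--732.

\bibitem{TV} J.~Tanis and P.~Vishe, \emph{Uniform bounds for period integrals
and sparse equidistribution}, Int. Math. Res. Not. (2015), no.~24,
13728--13756; arXiv:1501.05228.

\bibitem{V} A.~Venkatesh, \emph{Sparse equidistribution problems, period bounds
and subconvexity}, Ann. of Math. (2) \textbf{172} (2010), 989--1094.

\end{thebibliography}

\end{document}
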